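\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\supp}{\operatorname{supp}}

\title{\Large\bf THE PRIMITIVITY OF GROUP RINGS OF LOCALLY FREE GROUPS
FOLLOWS FROM A DEGREE ARGUMENT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Nishinaka's theorem that a non-abelian locally
free group with a free subgroup of its own cardinality has primitive
group rings over all fields, and over all domains of at most that
cardinality. Earlier proofs estimate the sizes of supports. We replace
these estimates by one comparison of degrees, taken in an ordered group
in which a fixed element becomes central. Apart from elementary facts on
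free groups, only the Magnus embedding is quoted.
\end{abstract}

\section{INTRODUCTION}

A ring is called (right) primitive when some simple right module over it
is faithful, and a group is called locally free when each finite subset
of it generates a free group. The aim of this note is a simple proof of
the following theorem of Nishinaka \cite[Theorem 1.1]{Ni11}.

\begin{theorem}\label{main}
Let $G$ be a non-abelian locally free group containing a free subgroup
of cardinality $|G|$.

$(1)$ $RG$ is primitive for every domain $R$ with $|R|\le |G|$.

$(2)$ $KG$ is primitive for every field $K$.
\end{theorem}

In particular, the theorem covers all countable non-abelian locally free
groups. Nishinaka \cite{Ni16} later showed that the hypothesis on free
subgroups also holds automatically in the uncountable case (see
Corollary \ref{cor}).

The model for such results is Formanek's theorem on free products
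\cite{For}. His method is to pick an element of $1+I$ for every non-zero
ideal $I$, in such a way that the chosen elements generate a proper
right ideal. In a free product, word length is available to check
properness. A locally free group comes with no such length function, and
the earlier proofs of Theorem \ref{main} count the elements of supports
instead. They need two estimates. The first produces, in each non-zero
ideal, an element $\theta$ such that $\theta u$ has larger support than
$u$ for all $u\ne0$. The second limits the cancellation that occurs after
multiplication by sums of three free generators. In \cite{Ni11}, and in
its generalization by Alexander and Nishinaka \cite{AN}, both estimates
come from theorems on alternating cycles in graphs with two kinds of
edges. The shortest treatment known to us is the recent one of Flores
\cite{Fl}, which applies to a much wider class of groups. It derives the
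first estimate from Ozawa's property PHP and quotes the second from
\cite{AN}. All three papers obtain (2) from (1) by a theorem of Passman
\cite[Theorem 2]{Pa}.

We keep Formanek's method, and the general shape of the elements used in
these papers, but we need neither estimate. Fix one element $t$ of a
free basis of a subgroup of $G$. We use the elements
\[
\varepsilon=1+(xtx^{-1}t^{-1}-1)\,b ,
\]
where $x$ is another basis element and $b$ is \emph{any} element of the
given ideal with $t$ in its support. A linear relation among such
elements involves only a finitely generated, hence free, subgroup $F$.
Map $F$ to an ordered group in which $t$ becomes central and greater
than $1$. Then $b$ raises degrees, while the commutator does not change
them. So the summand $1$ is invisible in the top degree, and what is left
is a relation of the form $\sum(y-1)v_y=0$ with free generators $y$.
Such a relation is trivial because a finite forest has a leaf.

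Section 2 contains the classical tools, with proofs. One of them is a
direct substitute for Passman's theorem. The degree argument, which is
the new step, is in Section 3, and Theorem \ref{main} is deduced in
Section 4.

\section{PRELIMINARIES}

Rings have an identity $1\ne0$, and a domain is a ring without zero
divisors, not necessarily commutative. The support of $u\in RG$ is
written $\supp(u)$. A family $(c_i)$ in a ring is \emph{right
independent} if a finite sum $\sum c_iu_i$ vanishes only when all the
$u_i$ are zero. We use without comment that the Cayley graph of a free
group with respect to a basis is a tree, and that a non-abelian free
group has trivial center and contains a free subgroup of countably
infinite rank.

We begin with Formanek's criterion.

\begin{proposition}[See \cite{For}]\label{formanek}
If a ring $A$ has a proper right ideal $\rho$ which meets $1+I$ for
every non-zero ideal $I$, then $A$ is primitive.
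\end{proposition}

\begin{proof}
Take a maximal right ideal $M\supseteq\rho$. The annihilator $I$ of the
simple module $A/M$ is an ideal contained in $M$. Since $1\notin M$, the
set $1+I$ does not meet $M$. Hence $I=0$.
\end{proof}

An \emph{ordered group} is a group with a total order invariant under
both left and right multiplication. Let $F$ be an ordered group and $R$
a domain. The \emph{leading element} of a non-zero $a\in RF$ is the
largest element of $\supp(a)$. If $a$ and $b$ have leading elements $f$
and $g$, then $f'g'<fg$ for all other pairs
$(f',g')\in\supp(a)\times\supp(b)$. Hence $ab\ne0$, and its leading
element is $fg$. In particular $RF$ is a domain.

The next lemma is the usual construction of the Magnus order.

\begin{lemma}\label{order}
Let $F$ be a finitely generated free group.

$(1)$ $F$ can be ordered. Thus $RF$ is a domain for every domain $R$.

$(2)$ If $1\ne t\in F$, there is a homomorphism $\phi$ from $F$ to an
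ordered group $Q$ such that $\phi(t)$ is central in $Q$ and $\phi(t)>1$.
\end{lemma}

\begin{proof}
Let $s_1,\dots,s_m$ be a basis of $F$, and let $U$ be the multiplicative
group of integral power series with constant term $1$ in non-commuting
variables $\xi_1,\dots,\xi_m$. Magnus' theorem (\cite{Ma}, see also
\cite[\S5.5]{MKS}) states that $s_i\mapsto1+\xi_i$ defines an injective
homomorphism $\mu:F\to U$.

List the monomials in order of increasing degree, breaking ties in any
fixed way. For distinct $p,q\in U$, put $p<q$ if the first monomial
occurring in $q-p$ has a positive coefficient. This is a total order. It
is invariant, because multiplication by an element of $U$, on either
side, leaves the lowest homogeneous part of $q-p$ unchanged. This proves
(1).

For (2), let $n\ge1$ be the lowest degree occurring in $\mu(t)-1$. Let
$Q$ be the quotient of $U$ obtained by setting all monomials of degree
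greater than $n$ equal to zero, and let $\phi:F\to Q$ be induced by
$\mu$. The same rule orders $Q$. We have $\phi(t)=1+w$ with $w\ne0$
homogeneous of degree $n$. Since $w\xi_i=\xi_iw=0$ after truncation,
$\phi(t)$ is central. Reversing the order if necessary, we get
$\phi(t)>1$.
\end{proof}

The last two lemmas concern group rings. The first is an instance of the
classical fact that the augmentation ideal of a free group is a free
module (compare \cite{Fox}).

\begin{lemma}\label{leaf}
Let $R$ be a ring, and let $\{t\}\cup X$, with $t\notin X$, be a basis
of a free subgroup of a group $G$. Put $y_x=xtx^{-1}t^{-1}$ for
$x\in X$. Then the family $(y_x-1)_{x\in X}$ is right independent in
$RG$.
\end{lemma}

\begin{proof}
When a non-empty reduced word in the $y_x$ is written out, the only
cancellation is that of $t^{-1}t$ in subwords $y_xy_z^{-1}$ with
$x\ne z$, and it stops at $x^{-1}z$. So the $y_x$ freely generate a
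subgroup $Y$. Consider the graph with vertex set $G$ and with one edge
from $g$ to $y_xg$ for each pair $(x,g)\in X\times G$. It consists of
one copy of the Cayley graph of $Y$ for each coset $Yg$, and so it is a
forest.

Now take a finite sum
\[
\sum_x(y_x-1)v_x=\sum_{x,g}\beta_{x,g}(y_xg-g),
\qquad v_x=\sum_g\beta_{x,g}\,g,
\]
in which some $v_x$ is non-zero. The edges $(x,g)$ with
$\beta_{x,g}\ne0$ form a finite non-empty forest, so some vertex lies on
exactly one of them, say $(x,g)$. The coefficient of that vertex in the
sum is $\pm\beta_{x,g}\ne0$.
\end{proof}

The second is needed only for Theorem \ref{main} (2), where it takes the
place of \cite[Theorem 2]{Pa}. The shortening device in its proof is
familiar from the theory of centrally closed prime algebras (compare
\cite{EMO}).

\begin{lemma}\label{field}
Let $G$ be a non-abelian locally free group and $k\subseteq K$ fields.
Then $I\cap kG\ne0$ for every non-zero ideal $I$ of $KG$.
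\end{lemma}

\begin{proof}
Among all expressions $a=\sum_{i=1}^r\lambda_ia_i$ with $0\ne a\in I$,
$\lambda_i\in K$ and $a_i\in kG$, choose one with $r$ minimal. Then the
$\lambda_i$ are linearly independent over $k$, and so are the $a_i$. If
$r=1$, then $0\ne a_1\in I\cap kG$.

Suppose that $r\ge2$. Take a finitely generated non-abelian subgroup $F$
containing the supports of $a_1$ and $a_2$, and order it by Lemma
\ref{order} (1). Replacing $a_2$ by $a_2-\gamma a_1$ and $\lambda_1$ by
$\lambda_1+\gamma\lambda_2$ for a suitable $\gamma\in k$, we may assume
that $a_1$ and $a_2$ have distinct leading elements $f_1$ and $f_2$.
Choose $h\in F$ not commuting with $f_1^{-1}f_2$, and put
$g=hf_1^{-1}$. Then $f_1gf_2\ne f_2gf_1$. These are the leading elements
of $a_1ga_2$ and $a_2ga_1$, so $a_1ga_2\ne a_2ga_1$. By the independence
of the $\lambda_i$,
\[
a_1ga-aga_1=\sum_{i=2}^r\lambda_i\,(a_1ga_i-a_iga_1)
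\]
is a non-zero element of $I$. This contradicts the minimality of $r$.
\end{proof}

\section{THE DEGREE ARGUMENT}

Let $R$ be a domain, $F$ a finitely generated free group, and $\phi$ a
homomorphism from $F$ to an ordered group $Q$. For $u\in RF$ and
$q\in Q$, let $u[q]$ be the part of $u$ supported on $\phi^{-1}(q)$. For
$u\ne0$, let $\deg u$ be the largest $q$ with $u[q]\ne0$. If $b,u\ne0$
have degrees $p,q$, then $bu$ has no component above $pq$, and
$(bu)[pq]=b[p]\,u[q]$. This is non-zero because $RF$ is a domain.
Therefore
\begin{equation}\label{deg}
\deg(bu)=\deg b\cdot\deg u .
\end{equation}

\begin{theorem}\label{key}
Let $R$ be a domain and $G$ a locally free group. Let $t$, $X$ and $y_x$
be as in Lemma \ref{leaf}. For each $x\in X$, let $b_x$ be any element
of $RG$ with $t\in\supp(b_x)$, and put
\[
\varepsilon_x=1+(y_x-1)b_x .
\]
Then the family $(\varepsilon_x)_{x\in X}$ is right independent. If $X$
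is infinite, it generates a proper right ideal of $RG$.
\end{theorem}

\begin{proof}
Suppose that $\sum_{x\in J}\varepsilon_xu_x=0$, where $J\subseteq X$ is
finite and non-empty and all the $u_x$ are non-zero. With $v_x=b_xu_x$,
this reads
\begin{equation}\label{rel}
\sum_{x\in J}u_x+\sum_{x\in J}(y_x-1)v_x=0 .
\end{equation}
Let $F$ be the subgroup generated by $t$, by $J$, and by the supports of
the $b_x$ and $u_x$ for $x\in J$. It is finitely generated, hence free.
Take $\phi:F\to Q$ as in Lemma \ref{order} (2).

Since $t\in\supp(b_x)$, we have $\deg b_x\ge\phi(t)>1$. So by
\eqref{deg}, $v_x\ne0$ and $\deg v_x>\deg u_x$. Put
$q=\max_{x\in J}\deg v_x$. Then $u_x[q]=0$ for every $x\in J$, while
$v_x[q]\ne0$ for some $x\in J$. Moreover $\phi(y_x)=1$, because
$\phi(t)$ is central. Hence the $q$-component of \eqref{rel} is
\[
\sum_{x\in J}(y_x-1)\,v_x[q]=0 ,
\]
contrary to Lemma \ref{leaf}. This proves right independence.

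Finally, let $X$ be infinite, and suppose that
$1=\sum_{x\in J}\varepsilon_xu_x$ with $J$ finite. For
$z\in X\setminus J$ we get
$\varepsilon_z\cdot1=\sum_{x\in J}\varepsilon_x(u_x\varepsilon_z)$,
which right independence forbids.
\end{proof}

\section{PROOF OF THE THEOREM}

\begin{proof}[Proof of Theorem \ref{main}]
The group $G$ is infinite and has a free subgroup of rank $|G|$. Indeed,
if $G$ is uncountable, the subgroup in the hypothesis has this rank. If
$G$ is countable, two non-commuting elements generate a non-abelian free
group, which has a free subgroup of countably infinite rank. Write a
basis of such a subgroup as $\{t\}\cup X$ with $t\notin X$, so that
$|X|=|G|$.

We treat both parts together. In (1), put $R_0=R$. In (2), put $R=K$ and
let $R_0$ be the prime field of $K$. In either case $|R_0G|=|G|=|X|$, so
there is a surjection $x\mapsto b_x$ from $X$ onto
\[
B=\{\,b\in R_0G \mid t\in\supp(b)\,\}.
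\]
By Theorem \ref{key}, the elements $\varepsilon_x=1+(y_x-1)b_x$ generate
a proper right ideal $\rho$ of $RG$.

Let $I$ be a non-zero ideal of $RG$. It contains a non-zero
$a\in R_0G$: this is trivial in (1), and is Lemma \ref{field} in (2).
For $f\in\supp(a)$, the element $af^{-1}t$ lies in $I\cap B$, and so
equals $b_x$ for some $x\in X$. Then $\varepsilon_x\in\rho\cap(1+I)$. By
Proposition \ref{formanek}, $RG$ is primitive.
\end{proof}

A countable non-abelian locally free group satisfies the hypothesis of
Theorem \ref{main}, as we saw at the start of the proof. By
\cite[Theorem 1.1]{Ni16}, which was not used above, every uncountable
locally free group also has a free subgroup of its own cardinality. We
thus recover the form of the theorem given in \cite{Ni16}.

\begin{corollary}\label{cor}
Let $G$ be any non-abelian locally free group, for instance the union of
an ascending sequence of non-abelian free groups. Then $RG$ is primitive
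whenever $R$ is a field, or a domain with $|R|\le|G|$.
\end{corollary}

\begin{thebibliography}{99}

\bibitem{AN} J. Alexander and T. Nishinaka, Non-noetherian groups and
primitivity of their group algebras, \emph{J. Algebra} 473 (2017),
221--246; arXiv:1602.03341.

\bibitem{EMO} T. S. Erickson, W. S. Martindale III and J. M. Osborn,
Prime nonassociative algebras, \emph{Pacific J. Math.} 60 (1975),
49--63.

\bibitem{Fl} F. I. Flores, PHP decompositions and primitivity of group
rings, preprint (2026), arXiv:2609.14814.

\bibitem{For} E. Formanek, Group rings of free products are primitive,
\emph{J. Algebra} 26 (1973), 508--511.

\bibitem{Fox} R. H. Fox, Free differential calculus. I. Derivation in
the free group ring, \emph{Ann. of Math.} 57 (1953), 547--560.

\bibitem{Ma} W. Magnus, Beziehungen zwischen Gruppen und Idealen in
einem speziellen Ring, \emph{Math. Ann.} 111 (1935), 259--280.

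\bibitem{MKS} W. Magnus, A. Karrass and D. Solitar, \emph{Combinatorial
Group Theory}, Interscience, New York, 1966.

\bibitem{Ni11} T. Nishinaka, Group rings of countable non-abelian
locally free groups are primitive, \emph{Internat. J. Algebra Comput.}
21 (2011), 409--431; arXiv:1010.4898.

\bibitem{Ni16} T. Nishinaka, Uncountable locally free groups and their
group rings, arXiv:1601.00295 (2016).

\bibitem{Pa} D. S. Passman, Primitive group rings, \emph{Pacific J.
Math.} 47 (1973), 499--506.

\end{thebibliography}

\end{document}
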